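\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Fb}{\mathsf F}
\newcommand{\Bb}{\mathsf B}
\newcommand{\Eb}{\mathsf E}
\newcommand{\hk}{\mathfrak h}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\title{Cohomology and Deformations of\\ Clifford--Weyl Algebras of Arbitrary Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Musson, Pinczon and Ushirobira found the Hochschild cohomology and the deformations of the Clifford--Weyl algebra of a non-degenerate complex form. We drop non-degeneracy. In every characteristic other than $2$ we compute the cohomology and list the rigid algebras. Over $\CC$ we find all superalgebra deformations, for every form. We also determine exactly the forms for which all associative deformations are given, as in Kontsevich's theorem, by the solutions of $[h,h]=0$ in $H^2$. For every other form we exhibit a solution that cannot be quantized.
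\end{abstract}

\section*{Introduction}

We work over an algebraically closed field $K$ of characteristic different from $2$. From Section~\ref{s3} on, $K=\CC$. Deformations are formal \cite{G}, with parameter $\Lambda$.

Let $V=V_{\bar0}\oplus V_{\bar1}$ be a finite-dimensional space with an even supersymmetric bilinear form, possibly degenerate. In a basis adapted to the form, its \emph{Clifford--Weyl algebra} $A=\Cc(n,2k;r,s)$ has \emph{Fermi generators} $\omega_1,\dots,\omega_n,\theta_1,\dots,\theta_r$ and \emph{Bose generators} $p_1,q_1,\dots,p_k,q_k,x_1,\dots,x_s$, with
\[
\omega_i^2=1,\qquad \theta_i^2=0,\qquad p_iq_i-q_ip_i=1 .
\]
All other pairs of Bose generators commute, and a Fermi generator anti-commutes with every other generator. The $\theta_i$ and $x_i$ span the radical of the form. We put
\[
N=n+r=\dim V_{\bar0},\qquad D=2k+s=\dim V_{\bar1}.
\]

Musson, Pinczon and Ushirobira \cite{MPU} treated the case $K=\CC$, $r=s=0$. They proved that $A$ is then rigid unless $n$ is odd and $k=1$, in which case a one-parameter family gives all the deformations. Their proof passes by Morita equivalence to the Weyl algebra \cite{Sr} or to its smash product with a group of order two \cite{AFLS,EG}. This reduction does not remove a radical. Degenerate forms give, among others, the super-exterior algebra from which \cite{MPU} obtains the Clifford--Weyl algebra by quantization. They also give the polynomial algebra, whose deformations were classified by Kontsevich \cite{K}. Our aim is a classification that contains both \cite{MPU} and the affine case of \cite{K}, together with its exact range of validity.

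Section~\ref{s1} sets up the cochain complexes. The algebra $A$ is graded by the Fermi parity $a\in\ZZ_2$ and the Bose parity $b\in\ZZ_2$. Its Hochschild cohomology $H(A)$ is therefore a sum of four \emph{sectors} $H_{ab}$, which are computed in Section~\ref{s2}. Let $s'=s$ in characteristic zero and $s'=D$ otherwise, and consider the spaces of polyvector fields
\[
\Fb=\textstyle\bigwedge(\theta_1,\dots,\theta_r)\otimes K[\tau_1,\dots,\tau_r],\qquad
\Bb=K[x_1,\dots,x_{s'}]\otimes\bigwedge(\xi_1,\dots,\xi_{s'}).
\]
The cohomological degree counts the letters $\tau_i=\partial/\partial\theta_i$ and $\xi_i=\partial/\partial x_i$. A subscript $0$ or $1$ selects the monomials with an even or odd total number of letters. Let $\Gamma$ be the product of all Fermi generators, placed in degree $0$. Let $\Omega$ be the volume form of $V_{\bar1}$, placed in degree $D$.

\begin{main}\label{T1}
One has $H_{00}=\Fb_0\otimes\Bb_0$, and
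\[
H_{01}=\Gamma\,\Bb_1\ \ (N\text{ even}),\qquad
H_{10}=K\,\Gamma\Omega\ \ (N\text{ odd},\ D\text{ even}),\qquad
H_{11}=\Fb_1\Omega\ \ (D\text{ odd}).
\]
Each of the last three sectors is zero when its condition fails.
\end{main}

The shape of this decomposition is an instance of the theorem of Briggs and Witherspoon on twisted tensor products \cite{BW}, which extends \cite{BO,GNW}. We give a direct proof, since we shall need the cocycles.

\begin{main}\label{T2}
In characteristic zero, $A$ is rigid if and only if $r=0$, $s\le1$, and it is not the case that $n$ is odd and $(k,s)=(1,0)$. In odd characteristic, $A$ is rigid if and only if $r=k=0$ and $s\le1$.
\end{main}

Sections~\ref{s3} and~\ref{s4} construct the deformations over $\CC$. They are usually obstructed (Corollary~\ref{udf}), so the universal deformation formulas of \cite{MPU} must be replaced by the following notion. A \emph{quantization formula} is a formal power series $\Phi=\mu_0+\Phi_1+\Phi_2+\cdots$ from $H^2(A)$ to $2$-cochains, where $\mu_0$ is the product of $A$ and $\Phi_1(h)$ is a cocycle of class $h$, with two properties:
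\begin{itemize}\itemsep=0pt
\item for $h\in\Lambda H^2(A)[[\Lambda]]$, the product $\Phi(h)$ is associative if and only if $[h,h]=0$;
\item every deformation of $A$ is equivalent to such a product.
\end{itemize}
Here $[\cdot,\cdot]$ is the Gerstenhaber bracket. As in \cite{MPU}, we regard $A$ as a superalgebra by means of the Bose parity. For deformations of this superalgebra the same definition applies, with $H^2_{00}\oplus H^2_{10}$ in place of $H^2(A)$.

An \emph{invariant Poisson structure} is a bivector $\Pi\in\Lambda(\Fb_0\otimes\Bb_0)[[\Lambda]]$ with zero Schouten square. In other words, it is an even formal Poisson structure on $\CC^{s|r}$ that is invariant under $x\mapsto-x$. We call $A$ \emph{exceptional} if
\[
r\ge1\text{ and }D=1,\qquad\text{or}\qquad r\ge1,\ N\text{ is even and }s\ge3 .
\]

\begin{main}\label{T3}
Let $K=\CC$.
\begin{enumerate}\itemsep=0pt
\item For every $A$, the superalgebra deformations have a quantization formula. The solutions of $[h,h]=0$ are the sums $\Pi+c$, where $\Pi$ is an invariant Poisson structure and $c\in\Lambda H^2_{10}[[\Lambda]]$ is arbitrary.
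\item If $A$ is not exceptional, it has a quantization formula for all its deformations. If $r=0$ and $n$ is even, the solutions of $[h,h]=0$ are all the formal Poisson structures on $\CC^s$. Otherwise they are the sums $\Pi+c$, where $\Pi$ is an invariant Poisson structure and $c\in\Lambda(H^2_{01}\oplus H^2_{10})[[\Lambda]]$ is arbitrary.
\end{enumerate}
\end{main}

For $r=s=0$ only $c$ is left, and it is the parameter found in \cite{MPU}. The sector $H_{00}$ is handled by the formality theorem \cite{K,CF} and a change of signs that goes back to Scheunert \cite{Sc}; quantization with commutation factors is also considered in \cite{X}. The parameter $c$ needs a different argument, which integrates a vector field on the space of products. This argument is related to $T^1$-lifting \cite{Ka} and to the flows of Sharapov and Skvortsov \cite{SS}.

In Section~\ref{s5} we show that the restriction in Theorem~\ref{T3}(2) cannot be weakened.

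\begin{main}\label{T4}
For $K=\CC$ the following are equivalent:
\begin{enumerate}\itemsep=0pt
\item $A$ has a quantization formula;
\item every $h\in H^2(A)$ with $[h,h]=0$ is the first order term of a deformation;
\item $A$ is not exceptional.
\end{enumerate}
\end{main}

Non-quantizable Poisson structures on singular commutative algebras were found by Mathieu \cite{Ma}. Here one already occurs for $\CC\langle\theta,x\rangle/(\theta^2,\theta x+x\theta)$.

Two questions are left open. For exceptional algebras we do not list the deformations that break the Bose parity. We also determine when two parameters give equivalent deformations only in the cases of Corollary~\ref{bij}.

Appendix~\ref{aA} contains the general deformation theory that we use. Appendix~\ref{aB} contains a lemma on Poisson structures that is needed for Theorem~\ref{T4}.

\section{Clifford--Weyl algebras and their cochains}\label{s1}

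\subsection{Gradations}

Write $v_1,\dots,v_N$ for the Fermi generators and $y_1,\dots,y_D$ for the Bose generators. They generate subalgebras $C$ and $W$, and $A=C\otimes_{\ZZ_2}W$. We identify $C$ with $\bigwedge V_{\bar0}$ through the ordered monomials $v_I$, $I\subset\{1,\dots,N\}$. We identify $W$ with $K[y_1,\dots,y_D]$ equipped with the Moyal product, which is defined over $\ZZ[\frac12]$. Multiplication by $y_j$ on the left and on the right then become the operators $y_j+\frac12\{y_j,\cdot\}$ and $y_j-\frac12\{y_j,\cdot\}$.

Besides the parities $(a,b)$ we use two gradations of $A$. The \emph{weight} is the degree in the $\theta_i$, and the \emph{multidegree} is the degree in $(x_1,\dots,x_s)$. They pass to cochains and cohomology, and they add under the bracket. Every cochain is a finite sum of components of weight at most $r$.

Let $M(A,\mathcal N)$ be the complex of normalized Hochschild cochains with values in a bimodule $\mathcal N$. Write $M(A)=M(A,A)=\bigoplus M_{ab}(A)$. With the usual shift this is a differential graded (dg) Lie algebra, whose differential is $[\mu_0,\cdot]$. Up to equivalence a deformation has the same unit as $A$. So we regard deformations as elements $\mu\in\mu_0+\Lambda M^2(A)[[\Lambda]]$ with $[\mu,\mu]=0$.

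\subsection{Transfer of cochains}

Divide the generators into two sets, keeping each $p_i$ with $q_i$. Let $A'$ and $A''$ be the subalgebras that these sets generate. Homogeneous elements $u'\in A'$ and $u''\in A''$ satisfy $u''u'=\varepsilon(u',u'')u'u''$, where $\varepsilon=(-1)^{a'a''+a'b''+b'a''}$ in terms of their parities. For a cochain $\phi$ of $A'$ set
\[
\tilde\phi(u_1'u_1'',\dots,u_l'u_l'')=\prod_{i<j}\varepsilon(u_j',u_i'')\ \phi(u_1',\dots,u_l')\,u_1''\cdots u_l'' .
\]

\begin{lem}\label{transfer}\leavevmode
\begin{enumerate}\itemsep=0pt
\item Let $C\otimes W$ be the ordinary tensor product. Multiplying $\phi(u_1,\dots,u_l)$ by $\prod_{i<j}(-1)^{b(u_i)a(u_j)}$ gives an isomorphism of dg Lie algebras $M_{00}(C\otimes W)\to M_{00}(A)$.
\item The map $\phi\mapsto\tilde\phi$ is a morphism of dg Lie algebras on $M_{00}(A')$. It is one on $M_{00}\oplus M_{01}$ if $A''$ has only Bose generators, and on $M_{00}\oplus M_{11}$ if $A''$ has only Fermi generators. Without signs, it is one on all cochains of a factor of an ordinary tensor product.
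\end{enumerate}
\end{lem}

\begin{proof}
Each map sends the product to the product. Each also commutes with insertion of a cochain into another one. Indeed, the signs are bimultiplicative, and in the listed cases the parities of the inserted cochain contribute no sign.
\end{proof}

\subsection{The Koszul complex}

Let $\Eb=K[v_1^*,\dots,v_N^*]\otimes\bigwedge(y_1^*,\dots,y_D^*)$, an ordinary tensor product. Write $\tau_i=\theta_i^*$, $\xi_i=x_i^*$ and $\Omega=y_1^*\cdots y_D^*$. Put $\zeta=\sum u\otimes u^*$ and
\[
\res\phi=\sum\phi(u_1,\dots,u_l)\otimes u_1^*\cdots u_l^* ,
\]
where $u,u_1,\dots,u_l$ run over the generators.

\begin{lem}\label{koszul}
Give $\mathcal N\otimes\Eb$ the differential $d\phi=\zeta\phi-(-1)^l\phi\zeta$ in degree $l$. Then $\res\colon M(A,\mathcal N)\to\mathcal N\otimes\Eb$ is a surjective quasi-isomorphism.
\end{lem}

\begin{proof}
Filter $A$ by word length. Then $\operatorname{gr}A=T(V)/(R)$ is a quadratic algebra with a PBW basis, so it is Koszul \cite{P}. Its quadratic dual is $\Eb$, that is, $\Eb^l$ is dual to $J_l=\bigcap_iV^{\otimes i}\otimes R\otimes V^{\otimes(l-2-i)}$. The product of $A$ maps $R$ to scalars. Hence the spaces $A\otimes J_l\otimes A$ form a subcomplex of the normalized bar resolution, in which only the two outer terms of the differential survive. Its associated graded complex is the Koszul resolution of $\operatorname{gr}A$, so it is a free resolution of $A$. The map $\res$ is restriction to this subcomplex.
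\end{proof}

For $\mathcal N=A$, the map $\res$ respects all gradations and sends cup products to products. Every homogeneous Koszul cocycle is the restriction of a homogeneous Hochschild cocycle. Moreover $\res\tilde\phi=\res\phi$ for a division of the generators as above.

\section{Cohomology and rigidity}\label{s2}

\begin{proof}[Proof of Theorem~\ref{T1}]
Take a monomial $\phi=v_If\otimes\alpha\beta$ of parities $(a,b)$, with $f\in W$, $\alpha\in K[v^*]$ and $\beta\in\bigwedge(y^*)$. Thus $a\equiv|I|+|\alpha|$ and $b\equiv|f|+|\beta|$. Commuting the generators gives
\[
d\phi=\sum_i\big(v_iv_I-(-1)^{a+b+|I|}v_Iv_i\big)f\otimes v_i^*\alpha\beta
+(-1)^{|I|}\sum_jv_I\big(y_jf-(-1)^afy_j\big)\otimes\alpha\,y_j^*\beta .
\]
Define differentials on $\bigwedge V_{\bar0}\otimes K[v^*]$ and on $K[y]\otimes\bigwedge(y^*)$ by
\[
d'_0=2\sum_{i\le n}\omega_i^*\frac{\partial}{\partial\omega_i},\qquad
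d'_1=2\sum_iv_i^*\,v_i\wedge{},\qquad
d''_0=\sum_jy_j^*\{y_j,\cdot\},\qquad
d''_1=2\sum_jy_j^*y_j .
\]
Up to a constant sign in the second factor, the sector $(a,b)$ is the tensor product of two complexes. These are the part of parity $a$ of the complex $d'_{a+b}$, and the part of parity $b$ of the complex $d''_a$.

The complexes $d'_0$, $d'_1$ and $d''_1$ split into one factor for each generator. In each factor the differential is either zero or multiplication by a polynomial variable. Their cohomologies are therefore $\Fb$, $K\Gamma$ and $K\Omega$ respectively.

The operator $d''_0$ is the de Rham differential in the variables $p_i,q_i$, with $dq_i=p_i^*$ and $dp_i=-q_i^*$. In characteristic zero its cohomology is $K[x]\otimes\bigwedge(\xi)$. In characteristic $\ell$, each $y\in\{p_i,q_i\}$ contributes a further factor $K[y^\ell]\otimes\bigwedge(y^{\ell-1}dy)$, whose two generators are odd. In both cases we obtain $\Bb$.

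Since $\Gamma$ has parity $N$ and $\Omega$ has parity $D$, the K\"unneth formula gives the theorem.
\end{proof}

\begin{rem}\label{read}
The images of the four differentials lie in the ideals generated, respectively, by the $\omega_i^*$, the $v_i^*$, the $p_i^*$ and $q_i^*$, and the $y_j$. So in characteristic zero the monomials listed in Theorem~\ref{T1} occur in no Koszul coboundary. The class of a cocycle $\phi$ is found by keeping these monomials in $\res\phi$ and discarding all others.
\end{rem}

In degree two, Theorem~\ref{T1} gives
\begin{equation}\label{deg2}
\begin{gathered}
H^2_{01}\ne0\iff N\text{ even and }s'\ge2,\qquad
H^2_{10}\ne0\iff N\text{ odd and }D=2,\\
H^2_{11}\ne0\iff D=1\text{ and }r\ge1 .
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T2}]
In the listed cases $H^2(A)=0$, so $A$ is rigid. In each remaining case we give a deformation with non-zero first order class.

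If $r\ge1$, deform the form by $\theta_1^2=\Lambda$; the class is $\tau_1^2$. If $s\ge2$, deform it by $x_1x_2-x_2x_1=\Lambda$; the class is $\xi_1\xi_2$. If $r=s=0$, $k=1$ and $n$ is odd, then $H^2\ne0$ and $H^3=0$, so a non-zero class integrates.

Finally let $k\ge1$ in characteristic $\ell$, and let $A'$ be generated by $p_1,q_1$. Since $H^3(A')=0$, the class $p_1^{\ell-1}q_1^{\ell-1}dp_1dq_1$ integrates in $M_{00}(A')$. Lemma~\ref{transfer} extends this deformation to $A$. Its class stays non-zero by the computation above.
\end{proof}

\section{Deformations given by Poisson structures}\label{s3}

From now on $K=\CC$. Let $\mathcal O=\bigwedge(\theta)\otimes\CC[x]$ be the supercommutative algebra of functions on $\CC^{s|r}$. We use the formality theorem in the following form \cite{K}, \cite[Appendix]{CF}.

\smallskip
\emph{There is an $L_\infty$-morphism from $\Fb\otimes\Bb$, with the Schouten bracket, to the Hochschild complex of the superalgebra $\mathcal O$. Its first component is the Hochschild--Kostant--Rosenberg (HKR) map, and it commutes with linear changes of the $\theta_i$ and of the $x_i$.}
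\smallskip

On cochains that preserve the Fermi parity, this Hochschild complex is the ordinary one. The inclusion of normalized cochains is a quasi-isomorphism. After composing with an equivariant quasi-inverse (Appendix~\ref{aA}), we may suppose that the values are normalized. The morphism then still preserves both parities and induces the HKR map on cohomology.

\begin{prop}\label{formal}\leavevmode
\begin{enumerate}\itemsep=0pt
\item There is an $L_\infty$-quasi-isomorphism $\Fb_0\otimes\Bb_0\to M_{00}(A)$.
\item If $r=0$ and $n$ is even, there is an $L_\infty$-quasi-isomorphism $\Bb\to M(A)$ that preserves the Bose parity. On cohomology it sends $\pi\in\Bb^l_b$ to $\Gamma^b\pi$, up to a non-zero constant depending on $l$ and $b$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Let $A'$ be generated by the $\theta_i$ and $x_i$. Compose the formality morphism with the maps $M_{00}(\mathcal O)\to M_{00}(A')\to M_{00}(A)$ of Lemma~\ref{transfer}. The HKR cocycle of a monomial is sent to a cocycle whose restriction is a non-zero multiple of the same monomial. By Theorem~\ref{T1} the composite is a quasi-isomorphism.

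2. We use the change of generators in the periodicity lemma of \cite{MPU}. Let $z$ be a multiple of $\Gamma$ with $z^2=1$. The elements $y_j'=zy_j$ satisfy the relations of $W$ and commute with $C$. Hence $A=\CC[x']\otimes A''$ is an ordinary tensor product, where $A''$ is generated by the $\omega_i,p_i',q_i'$. Compose the formality morphism for $\CC[x']$ with $\phi\mapsto\tilde\phi$.

The cochain $\tilde\phi$ vanishes if one argument is $\omega_i$, $p_i$ or $q_i$, and
\[
\tilde\phi(x_{i_1},\dots,x_{i_l})=\phi(x'_{i_1},\dots,x'_{i_l})z^l .
\]
So the HKR cocycle of $\pi$ is sent to a cocycle that restricts to $z^b\pi$, up to normalization. Apply Theorem~\ref{T1} again.
\end{proof}

In particular the bracket on $H_{00}$ is identified with the Schouten bracket. By Lemma~\ref{criterion}, Proposition~\ref{formal}(1) gives a quantization formula $\Phi^0$ for $M_{00}(A)$. It satisfies condition (Q) of Appendix~\ref{aA}.

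\begin{cor}\label{bij}
If $H^2(A)=H^2_{00}$, the equivalence classes of deformations of $A$ are in bijection with the invariant Poisson structures modulo $\exp(\Lambda H^1_{00}[[\Lambda]])$. If $r=0$ and $n$ is even, they are in bijection with the equivalence classes of formal Poisson structures on $\CC^s$.
\end{cor}

\begin{proof}
The second claim follows from Proposition~\ref{formal}(2). For the first, $\Phi^0$ also satisfies (Q) for $M(A)$. So every deformation is equivalent to one with coefficients in $M_{00}(A)$.

By Proposition~\ref{formal}(1), it remains to replace an equivalence $T$ between two such deformations by one that preserves both parities. Let $\sigma$ be one of the two parity automorphisms. Then $S=T^{-1}\sigma T\sigma$ is an automorphism of the first deformation, with $S\equiv\Id\bmod\Lambda$ and $\sigma S\sigma=S^{-1}$. The equivalence $T\exp(\frac12\log S)$ therefore commutes with $\sigma$. Repeat this with the other parity; commutation with $\sigma$ is retained.
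\end{proof}

\section{Quantization formulas}\label{s4}

Assume first that $D=2$, and put $Z=H^2_{01}\oplus H^2_{10}$. The elements of $Z$ have the form $\Gamma f\Omega$, with $f\in W$ of parity $N+1$. Let $\hk=M_{00}\oplus M_{10}$ if $N$ is odd and $\hk=M_{00}\oplus M_{01}$ if $N$ is even. In either case $\hk$ consists of the cochains fixed by one parity automorphism $\sigma$. Theorem~\ref{T1} gives $H(\hk)=H(A)$, $H^2(A)=H^2_{00}\oplus Z$ and $H^3(A)=H^3_{00}$. Moreover
\begin{equation}\label{cone}
[\Pi+c,\Pi+c]=[\Pi,\Pi]\qquad(\Pi\in H^2_{00},\ c\in Z).
\end{equation}
Indeed, $[\Pi,c]$ lies in a sector whose $H^3$ is zero. If $r>0$, then $[c,c]$ has weight $2r>r$ and vanishes. If $r=0$, then $H^3(A)=0$.

We give $A\otimes A$ its outer bimodule structure.

\begin{lem}\label{lift}
If $D=2$, then $H^3(A,A\otimes A)=0$. Every class of $Z$ is the image, under the multiplication $A\otimes A\to A$, of a $\sigma$-invariant class of $H^2(A,A\otimes A)$.
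\end{lem}

\begin{proof}
Let $\chi\colon A=\bigoplus_IWv_I\to W$ take the coefficient of $\Gamma$. We have $\chi(v_Iv_J)=\pm1$ if $J$ is the complement of $I$, and $\chi(v_Iv_J)=0$ otherwise. Hence $u\mapsto\chi(\,\cdot\,u)$ is an isomorphism of left $A$-modules $A\to\Hom_W(A,W)$. Thus $A\otimes A$ is coinduced from the $(W,A)$-bimodule $W\otimes A$. Since $A$ is free over $W$, adjunction gives
\[
\Ext_{A\otimes A^{\rm op}}(A,A\otimes A)=\Ext_{W\otimes A^{\rm op}}(A,W\otimes A)=\Ext_{W\otimes W^{\rm op}}(W,W\otimes A).
\]
By Lemma~\ref{koszul} applied to $W$, this vanishes above degree $2$.

Let $L_i$ and $R_i$ be left and right multiplication by $v_i$. For $f\in W$ of parity $N+1$, put
\[
m=(L_1+R_1)(L_2-R_2)\cdots\big(L_N+(-1)^{N-1}R_N\big)(f\otimes1).
\]
For $i\ne j$ one has $(L_j\mp R_j)(L_i\pm R_i)=-(L_i\mp R_i)(L_j\pm R_j)$. Use this to move $L_j-R_j$ past the first $j-1$ factors. Together with the $j$-th factor it then gives $L_j^2-R_j^2=0$. So $v_jm=mv_j$ for all $j$, which says that $m\otimes\Omega$ is a Koszul cocycle. It has parities $(N,N+1)$, so it is $\sigma$-invariant.

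On the element $v_{i+1}\cdots v_Nf$ of $A$ one has $R_i=(-1)^{i-1}L_i$. Therefore multiplication sends $m$ to $2^N\Gamma f$.
\end{proof}

\begin{prop}\label{flow}
If $D=2$, there is a formal map $\Phi$ that satisfies {\rm(Q)} for $\hk$.
\end{prop}

\begin{proof}
Let $d$ be the differential of $M(A,A\otimes A)$. By Lemma~\ref{lift} we may choose, linearly in $c\in Z$, a $\sigma$-invariant cocycle $\hat c\in M^2(A,A\otimes A)$ whose composite with $\mu_0$ has class $c$. We may also choose a linear map $\kappa\colon M^3(A,A\otimes A)\to M^2(A,A\otimes A)$, commuting with $\sigma$, such that $d\kappa$ is a projection onto the $3$-cocycles.

Let $\mu\in\mu_0+\Lambda\hk^2[[\Lambda]]$, associative or not. Define $d_\mu=d+\partial$ by using $\mu$ in place of $\mu_0$ throughout the formula for $d$, including the bimodule actions. The operator $\partial$ is linear in $\mu-\mu_0$. Set
\[
\hat c_\mu=(1+\kappa\partial)^{-1}\hat c,\qquad X_c(\mu)(u,u')=\mu\big(\hat c_\mu(u,u')\big).
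\]
Then $X_c(\mu)\in\hk^2[[\Lambda]]$.

Suppose that $\mu$ is associative modulo $\Lambda^j$. The cochain $e=d_\mu\hat c_\mu$ equals $(1-d\kappa)\partial\hat c_\mu$, so $d\kappa e=0$. Also $d_\mu e\equiv0\bmod\Lambda^j$. A lowest coefficient of $e$ of order less than $j$ would be a cocycle killed by $d\kappa$, hence zero. So $e\equiv0\bmod\Lambda^j$. Modulo $\Lambda^j$ the map $\mu\colon A\otimes A\to A$ is a bimodule map, and therefore $[\mu,X_c(\mu)]\equiv0\bmod\Lambda^j$. For $c\in\Lambda Z[[\Lambda]]$ we gain one order:
\begin{equation}\label{gain}
[\mu,\mu]\equiv0\bmod\Lambda^j\quad\Longrightarrow\quad[\mu,X_c(\mu)]\equiv0\bmod\Lambda^{j+1}.
\end{equation}

Now solve
\[
\frac{d\mu(t)}{dt}=X_c(\mu(t)),\qquad\mu(0)=\Phi^0(\Pi)
\]
by successive integration. Since $X_c$ is linear in $c$, the solution is a formal series in $(\Pi,c)$ whose homogeneous components are polynomials in $t$. Put $\Phi(\Pi+c)=\mu(1)$. Its linear term is a cocycle of class $\Pi+c$.

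Let $h=\Pi+c\in\Lambda H^2(A)[[\Lambda]]$ satisfy $[h,h]\equiv0\bmod\Lambda^l$. By \eqref{cone} and (Q) for $\Phi^0$, the product $\mu(0)$ is associative modulo $\Lambda^l$. By \eqref{gain}, if $[\mu(t),\mu(t)]$ vanishes modulo $\Lambda^j$, then it is independent of $t$ modulo $\Lambda^{j+1}$. Induction on $j\le l$ gives
\[
[\Phi(h),\Phi(h)]\equiv[\Phi^0(\Pi),\Phi^0(\Pi)]\bmod\Lambda^{l+1}.
\]
So (Q) for $\Phi$ follows from (Q) for $\Phi^0$ and \eqref{cone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By Lemma~\ref{criterion} it is enough to find a formal map satisfying (Q) in each case.

1. If $H^2_{10}=0$, use $\Phi^0$. Otherwise $N$ is odd and $D=2$, and we use Proposition~\ref{flow} and \eqref{cone}.

2. If $r=0$ and $n$ is even, use Proposition~\ref{formal}(2). If $H^2(A)=H^2_{00}$, use $\Phi^0$. By \eqref{deg2}, two non-exceptional cases remain. The first is $N$ odd and $D=2$, which is again Proposition~\ref{flow}.

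The second is $N$ even and $s=2$. Apply Proposition~\ref{flow} to $A'=\Cc(n,0;r,2)$. The remaining generators $p_i,q_i$ are of Bose type. By Lemma~\ref{transfer} and Theorem~\ref{T1}, the map $\phi\mapsto\tilde\phi$ is a quasi-isomorphism of dg Lie algebras $M_{00}(A')\oplus M_{01}(A')\to M(A)$. It carries (Q) and \eqref{cone} from $A'$ to $A$.
\end{proof}

A universal deformation formula in the sense of \cite{MPU} is a formal map $\Phi$ as above for which $\Phi(h)$ is associative for every $h$.

\begin{cor}\label{udf}
The algebra $A$ has a universal deformation formula if and only if $r=0$ and $s\le2$, or $(r,s)=(1,0)$.
\end{cor}

\begin{proof}
These algebras are not exceptional. In the first case $H^3(A)=0$. In the second, the invariant bivectors are the multiples of $\tau_1^2$, which are Poisson. So Theorem~\ref{T3} gives the formula.

Conversely, such a formula forces the bracket to vanish on $H^2(A)$. But the following pairs of invariant bivectors have non-zero bracket: $\xi_1\xi_2$ and $x_1x_3\xi_1\xi_3$ if $s\ge3$; $\tau_1^2$ and $\theta_1\tau_1x_1\xi_1$ if $r,s\ge1$; $\tau_1^2$ and $\theta_1\theta_2\tau_2^2$ if $r\ge2$.
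\end{proof}

\section{The exceptional algebras}\label{s5}

In this section classes are denoted by their Koszul cocycles. A class is \emph{integrable} if it is the first order term of a deformation.

\subsection{One Bose generator}

\begin{prop}\label{ex1}
Let $D=1$ and $r\ge1$. The class $h=(1+\theta_1x_1^3)\tau_1\xi_1$ satisfies $[h,h]=0$ and is not integrable.
\end{prop}

\begin{proof}
We drop the index $1$. Let $A'$ be generated by $\theta$ and $x$. Choose a cocycle $\phi\in M_{00}(A')\oplus M_{11}(A')$ with $\res\phi=h$. The space $H^3(A')$ has the basis $\theta x^{2j}\tau^3$, $x^{2j+1}\tau^2\xi$ ($j\ge0$) and $\theta\tau^2\xi$. The pairs (weight, degree in $x$) that occur in it are thus $(-2,2j)$ and $(-1,-1)$. The components of $[h,h]$ have the pairs $(-2,-2)$, $(-1,1)$ and $(0,4)$. Hence $[h,h]=0$ in $H^3(A')$, and by Lemma~\ref{transfer} also in $H^3(A)$.

Suppose that $\sum\Lambda^i\mu_i$ integrates $h$ on $A$. We may take $\mu_1=\tilde\phi$. This cochain is fixed by the finite group generated by the total parity and the sign changes of the other $N-1$ Fermi generators. The equations
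\[
2[\mu_0,\mu_2]+[\mu_1,\mu_1]=0,\qquad[\mu_0,\mu_3]+[\mu_1,\mu_2]=0
\]
are preserved when $\mu_2$ and $\mu_3$ are averaged over this group. The fixed algebra of the sign changes is $A'$. So we obtain a deformation of $A'$ over $\CC[\Lambda]/(\Lambda^4)$ that preserves the total parity and has first order term $\phi$.

We compute in this deformation. Its monomials $x^i$ and $x^i\theta$ form a basis. With $z=x^2$ we can therefore write
\[
\theta^2=f+gx\theta,\qquad\theta x=c-ux\theta,
\]
where $f,g,c,u$ are polynomials in $z$. Modulo $\Lambda^2$ we have $f\equiv g\equiv0$, $c\equiv\Lambda$ and $u\equiv1+\Lambda z$.

Put $z'=u^2z$ and $e=(u-1)c$, so that $e=O(\Lambda^2)$. The second relation gives $\theta z=z'\theta-ex$. By induction on the degree, $\theta P(z)=P(z')\theta-eP^\sharp x$ for any polynomial $P$, where $P^\sharp$ is the divided difference of $P$ at $z$ and $z'$. Comparing the coefficients of $\theta$ and of $x$ in $(\theta\theta)x=\theta(\theta x)$, we find
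\begin{align}
zu\big(1+u(z')\big)g&=u(z')c-c(z')-zeu^\sharp,\label{e1}\\
\big(u\,u(z')-1\big)f&=gc+ec^\sharp .\label{e2}
\end{align}
Here $u^\sharp=O(\Lambda)$, $c^\sharp=O(\Lambda^2)$ and $c(z')\equiv c\bmod\Lambda^3$. So \eqref{e1} gives $g\equiv\frac12\Lambda^2\bmod\Lambda^3$. Let $f_2$ be the coefficient of $\Lambda^2$ in $f$. The coefficient of $\Lambda^3$ in \eqref{e2} then reads $2zf_2=\frac12$, which has no polynomial solution.
\end{proof}

\subsection{An even number of Fermi generators}

Let $N$ be even, $r\ge1$ and $s\ge3$. Put $w=(1,1,-1,0,\dots,0)\in\ZZ^s$. Choose an alternating form $\lambda$ on $\CC^s$ with $\lambda(w,\cdot)=0$, such that the induced map $\bigwedge^2(\QQ^s/\QQ w)\to\CC$ is injective. Let $e_1,\dots,e_s$ be the standard basis of $\ZZ^s$, and let $E_i=x_i\xi_i$ be the Euler derivations. Set
\begin{equation}\label{data}
g=\sum_{i=1}^r\tau_i^2,\qquad\rho=\sum_{i<j}\lambda(e_i,e_j)E_iE_j,\qquad c=x_3\xi_1\xi_2+x_1^2x_2\,\xi_3\xi_1 .
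\end{equation}
The two terms of $c$ are odd, of multidegrees $-w$ and $w$. Both in $H(A)$ and in $\Bb$, the Leibniz rule gives
\begin{equation}\label{euler}
[\rho,P]=\pm\sum_i\lambda(e_i,v)E_i\,P\qquad\text{for $P$ of multidegree $v$}.
\end{equation}

\begin{prop}\label{ex2}
The class $h=g+\rho+\Gamma c$ satisfies $[h,h]=0$ and is not integrable.
\end{prop}

\begin{proof}
In this proof, even and odd refer to the Bose parity. Let $\gamma=\sum_{i=0}^r\Lambda^i\gamma_i$ be the deformation $\theta_1^2=\dots=\theta_r^2=\Lambda$, written in the monomials $v_If$. The cochain $\gamma_i$ is even of weight $-2i$, and $\res\gamma_1=g$. In particular $[g,g]=0$.

We have $[\rho,h]=0$ by \eqref{euler}. The class $[g,\Gamma c]$ has weight $r-2$ and lies in $H_{01}$, which is concentrated in weight $r$. The class $[\Gamma c,\Gamma c]$ has weight $2r>r$. Both therefore vanish, and $[h,h]=0$.

Suppose that $\mu=\gamma+\sum_{l\ge1}\Lambda^l\delta_l$ integrates $h$. We may take $\delta_1=\phi+\psi$, where $\phi$ is even of weight $0$, $\psi$ is odd of weight $r$, $\res\phi=\rho$ and $\res\psi=\Gamma c$.

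\emph{Step 1.} Up to equivalence, the following holds for all $l\ge1$:
\begin{equation}\label{bounds}
\delta_l\text{ has weights}\ge2-2l,\qquad\text{and its odd part has weights}\ge r+2-2l .
\end{equation}
This is true for $l=1$. Let $l\ge2$ and assume it for smaller indices. Associativity of $\mu$ and $\gamma$ gives
\[
[\mu_0,\delta_l]=-\sum_{0<i<l}\big[\gamma_i+\tfrac12\delta_i,\ \delta_{l-i}\big],
\]
and the right side satisfies the bounds \eqref{bounds} for the index $l$. So the components of $\delta_l$ that violate them are cocycles. These components are even of weight less than $-2$, or odd of weight less than $r$. But $H^2(A)=H^2_{00}\oplus H^2_{01}$, where the first summand has weights at least $-2$ and the second has weight $r$. Hence they are coboundaries. An equivalence $\Id+\Lambda^l\alpha$ removes them without changing lower orders.

\emph{Step 2.} Put $\Lambda=\epsilon^2$, and conjugate $\mu$ by the operator that multiplies elements of weight $j$ by $\epsilon^j$. Let $\delta_{l,j}$ be the component of $\delta_l$ of weight $j$. We obtain the associative product
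\[
\nu=\sum_i\gamma_i+\sum_{l,j}\epsilon^{2l+j}\delta_{l,j}.
\]
Each power of $\epsilon$ occurs finitely often, because $j\ge-2r$. By \eqref{bounds}, $\nu$ is a deformation of the algebra $A_1=\Cc(N,2k;0,s)$, whose product is $\nu_0=\sum_i\gamma_i$. More precisely, $\nu=\nu_0+\epsilon^2\phi'+O(\epsilon^3)$, and the odd part of $\nu$ is $\epsilon^{r+2}\psi'+O(\epsilon^{r+3})$. Here $\phi'-\phi$ is even and has negative weights, while $\psi'-\psi$ has weights less than $r$.

The lowest terms of the even and odd parts of $[\nu,\nu]=0$ show that $\phi'$ and $\psi'$ are cocycles of $A_1$. The map $\res$ is the same for $A$ and $A_1$. The monomials of $\Bb_0$ have weight $0$, and those of $\Gamma\Bb_1$ have weight $r$. By Remark~\ref{read}, the classes of $\phi'$ and $\psi'$ in $H^2(A_1)$ are therefore $\rho$ and $\Gamma c$.

\emph{Step 3.} Let $U\colon M(A_1)\to\Bb$ be a quasi-inverse of the morphism of Proposition~\ref{formal}(2), chosen to preserve the Bose parity. Then
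\[
\pi=\sum_{j\ge1}\frac1{j!}U_j(\nu-\nu_0,\dots,\nu-\nu_0)
\]
is a formal Poisson structure on $\CC^s$. Its leading term is a non-zero multiple of $\epsilon^2\rho$. Every term of its odd part has an odd argument, so the terms with $j\ge2$ contribute to the odd part only from order $r+4$ on. The odd part thus begins with a non-zero multiple of $\epsilon^{r+2}c$. A constant multiple of $\epsilon^{-2}\pi$ now contradicts Lemma~\ref{poisson}.
\end{proof}

\begin{rem}
Let $r\ge1$ and let $N$ be even. For every odd bivector $c$, Poisson or not, the class $\Gamma c$ alone is integrable. Indeed, a cocycle $\psi$ of weight $r$ has $[\psi,\psi]=0$, so $\mu_0+\Lambda\psi$ is associative. The Jacobi identity for $c$ matters only once $g$ makes $\Gamma^2$ non-zero. This happens at order $\Lambda^r$, and the equation $[h,h]=0$ does not detect it.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{T4}]
If $\Phi$ is a quantization formula and $[h,h]=0$, then $\Phi(\Lambda h)$ integrates $h$. So (1) implies (2). Propositions~\ref{ex1} and~\ref{ex2} show that (2) implies (3). By Theorem~\ref{T3}, (3) implies (1).
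\end{proof}

\appendix
\section{Appendix}\label{aA}

We use the following standard facts in characteristic zero \cite[Section~4]{K}. An $L_\infty$-morphism $U$ sends a Maurer--Cartan element $h$ to the Maurer--Cartan element $\sum U_j(h,\dots,h)/j!$. If $U$ is a quasi-isomorphism, this gives a bijection on equivalence classes, and $U$ has a quasi-inverse. The construction of a quasi-inverse depends only on choices of linear splittings. Hence it can be made equivariant under a finite group that commutes with $U$.

Let $\hk\subset M(A)$ be the sum of the sectors indexed by a subgroup of $\ZZ_2\times\ZZ_2$. We keep the Hochschild degrees on $\hk$ and on its cohomology $H$. Consider a formal map $\Phi=\mu_0+\sum_{j\ge1}\Phi_j$, where $\Phi_j\colon H^2\to\hk^2$ is the diagonal of a $j$-linear map and $\Phi_1(h)$ is a cocycle of class $h$. Our criterion is the following condition, for all $h\in\Lambda H^2[[\Lambda]]$ and $l\ge1$.

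\begin{quote}
(Q) If $[h,h]\equiv\Lambda^le\bmod\Lambda^{l+1}$ with $e\in H^3$, then $[\Phi(h),\Phi(h)]\equiv\Lambda^le'\bmod\Lambda^{l+1}$, where $e'$ is a cocycle of class $e$.
\end{quote}

Condition (Q) stays true when $\hk$ is enlarged without changing $H^2$.

\begin{lem}\label{criterion}
A formal map satisfying {\rm(Q)} is a quantization formula for the deformations with coefficients in $\hk$. An $L_\infty$-morphism $U\colon H\to\hk$ that induces the identity on cohomology gives such a map.
\end{lem}

\begin{proof}
It is immediate from (Q) that $\Phi(h)$ is associative exactly when $[h,h]=0$.

Let $\mu$ be a deformation. Suppose that $\mu\equiv\Phi(h)$ and $[h,h]\equiv0$ modulo $\Lambda^l$; this holds for $l=1$ with $h=0$. Write $\mu-\Phi(h)\equiv\Lambda^l\beta\bmod\Lambda^{l+1}$. In the notation of (Q), associativity of $\mu$ gives $e'+2[\mu_0,\beta]=0$, so $e=0$. Condition (Q) for $l+1$ then gives $e'=0$. Hence $\beta$ is a cocycle.

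Add $\Lambda^l$ times the class of $\beta$ to $h$. This does not change $[h,h]$ modulo $\Lambda^{l+1}$. Remove the remaining coboundary by an equivalence $\Id+\Lambda^l\alpha$ with $\alpha\in\hk^1$. The two congruences now hold modulo $\Lambda^{l+1}$, and the process converges.

For the last claim take $\Phi(h)=\mu_0+\sum_{j\ge1}U_j(h,\dots,h)/j!$. The $L_\infty$-identities give
\[
[\Phi(h),\Phi(h)]=\sum_{j\ge0}\frac1{j!}U_{j+1}([h,h],h,\dots,h),
\]
which implies (Q).
\end{proof}

\section{Appendix}\label{aB}

Let $s\ge3$, and let $\rho$ and $c$ be the bivectors \eqref{data} on $\CC^s$. The first part of the proof below is the usual weight computation for a diagonal quadratic Poisson structure; compare \cite{Mo}.

\begin{lem}\label{poisson}
Let $r\ge1$ and $\beta\in\CC^\times$. No Poisson structure $\pi=\rho+\sum_{l\ge1}\epsilon^l\pi_l$ with $\pi_l\in\Bb^2$ has odd part $\beta\epsilon^rc+O(\epsilon^{r+1})$.
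\end{lem}

\begin{proof}
Let $L=\{(i,i,j,0,\dots,0):i,j\in\ZZ\}$. We first show that a bivector of multidegree $v\notin L$ that is closed under $[\rho,\cdot]$ is exact.

Put $J=\{j:v_j=-1\}$; we may assume $|J|\le2$. The polyvector fields of multidegree $v$ form the space $x^v\prod_{j\in J}E_j\cdot\bigwedge(E_i:i\notin J)$. By \eqref{euler} this complex is acyclic unless $\lambda(e_i,v)=0$ for all $i\notin J$. By the choice of $\lambda$, that condition means $v\in\QQ e_i+\QQ w$ for all $i\notin J$.

If there are two such indices $i,i'$, then $v\in\QQ w$, because $e_i,e_{i'},w$ are independent. Otherwise $s=3$ and $|J|=2$. The two coordinates of $w$ indexed by $J$ must then be equal, so $J=\{1,2\}$. In both cases $v\in L$, which proves the claim.

Now suppose that $\pi$ exists, and that $\pi_1,\dots,\pi_{l-1}$ have all their multidegrees in $L$. The equation $[\pi,\pi]=0$ shows that the part of $\pi_l$ with multidegrees outside $L$ is closed. It therefore equals $[\rho,X]$ for a polynomial vector field $X$, and the flow of $\pm\epsilon^lX$ removes it. For $l\le r$ this part is even, since the multidegrees of $c$ lie in $L$, and we choose $X$ even. So the leading term of the odd part of $\pi$ is never changed. By induction we may assume that all multidegrees of $\pi$ lie in $L$.

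With $u=x_1x_2$ and $z=x_3$ we then have
\[
\{x_1,x_2\}=P,\qquad\{z,x_1\}=x_1Q,\qquad\{z,x_2\}=x_2(S-Q),
\]
where $P,Q,S\in\CC[u,z][[\epsilon]]$. The coefficient of $z$ in $P$ and the coefficient of $u$ in $S$ are both $\beta\epsilon^r+O(\epsilon^{r+1})$. Hence $P|_{u=0}\ne0$ and $S\ne0$. The Jacobi identity for $x_1,x_2,z$ reads
\[
P\,\partial_u(uS)=u\big(S\,\partial_uP-S\,\partial_zQ+Q\,\partial_zS\big).
\]
Write $S=u^jS'$ with $S'|_{u=0}\ne0$. The right side is divisible by $u^{j+1}$. The coefficient of $u^j$ on the left is $(j+1)P|_{u=0}\,S'|_{u=0}$, which is non-zero because $\CC[z][[\epsilon]]$ is a domain. This is a contradiction.
\end{proof}

\end{document}
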